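# Pairwise annihilation of dark-soliton states in PT-symmetric nonlinear media: from a counting invariant to the sonic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing nonlinear Schrödinger equation with a parabolic trap and a localized Parity-Time (PT) symmetric gain and loss of strength $\varepsilon$. Computations have shown that its stationary states collide in pairs as $\varepsilon$ grows. We prove this nonlinear PT phase transition without any expansion in $\varepsilon$. A branch of states joins the ground state to the dark soliton in an explicit parameter range, which contains the values used in those computations. Further branches join states with $2n$ and $2n+1$ solitons, for all $n$ up to a fixed multiple of the ratio of the chemical potential $\mu$ to the trap frequency. For each fixed $n$, the critical strength is $(\gamma+o(1))\sqrt\mu$ as $\mu\to\infty$, where $\gamma=\sqrt{3/2}-\sqrt2\,\mathrm{artanh}(1/\sqrt3)$. At this strength the flow from the gain side to the lossy side reaches the speed of sound.

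## I. Introduction

The real eigenvalues of a PT-symmetric Hamiltonian can merge in pairs and become complex [1]. Nonlinear versions of this transition have been studied widely in optics and in Bose-Einstein condensates [2]. For a trapped defocusing medium, Achilleos, Kevrekidis, Frantzeskakis and Carretero-González [3,4] found numerically that the ground state annihilates with the dark soliton, the two-soliton state with the three-soliton state, and so on. Their analytical results concern small $\varepsilon$, and give neither the pairing rule nor the collision point. Similar collisions occur in double-well models [5].

The rigorous results known to us do not reach this transition. Dohnal and Siegl [6] constructed local branches near simple linear eigenvalues. Gallo and Pelinovsky [7] constructed a Thomas-Fermi (TF) approximation below a threshold gain for a linear gain-loss profile, and also discussed localized profiles. They left the persistence of that approximation as an exact solution unproved. In the conservative problem of flow past an obstacle, the saddle-node bifurcation and the sonic criterion were described by Hakim [8], and existence theorems are available [9]. There the current is a prescribed constant, whereas here it is a nonlocal functional of the unknown density.

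Our findings for the one-dimensional model of Ref. [3] are the following.

1. The ground state and the dark soliton are the two ends of one branch.
2. The same holds for states with $2n$ and $2n+1$ solitons. The pairing is enforced by a conserved number of density minima.
3. Each of these branches extends beyond an explicit value of $\varepsilon$.
4. That value is asymptotically sharp for large $\mu$, and the limiting density is given in closed form up to the transition.

We use two standard devices: division by the ground state [10], and continuation with a nodal invariant [11]. Zeros cannot serve as the invariant here, because the states have none when $\varepsilon\neq0$.

Section II states the results and constructs the invariant. Section III proves the pairing, Sec. IV locates the critical point, and Sec. V summarizes.

## II. Model, ground state and density minima

Stationary solutions with chemical potential $\mu$ obey

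$$-\tfrac12u''+|u|^2u+(V+iW)u=\mu u,\qquad V=\tfrac12\Omega^2x^2,\quad W=\varepsilon xg,\quad g=e^{-x^2/2}.\tag{1}$$

A *state* is a nonzero decaying solution with $u(-x)=u^*(x)$, up to a constant phase. By reflection we may take $\varepsilon\ge0$. We assume throughout that

$$0<\Omega\le1/10,\qquad \mu\ge20\,\Omega .$$

This includes the values $\mu=3$, $\Omega=0.1$ of Ref. [3].

Let $\psi>0$ be the ground state at $\varepsilon=0$. Define the relative density $m=|u|^2/\psi^2$, and let $\nu$ be the number of its local minima in $x>0$.

**Theorem 1.** *There is an absolute constant $c_*>0$ with the following property. For every integer $0\le n\le c_*\mu/\Omega$ there is a simple continuous arc of states $(u,\varepsilon)$ on which $\nu=n$. It starts at $\varepsilon=0$ from an even state with $2n$ zeros, runs through $\varepsilon>0$, and returns to $\varepsilon=0$ at an odd state with $2n+1$ zeros. For $n=0$ its ends are the ground state and the dark soliton.*

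Let $\varepsilon_n$ be the maximum of $\varepsilon$ on such an arc. The two halves of the arc supply distinct states for each $\varepsilon<\varepsilon_n$, and they meet at $\varepsilon_n$. Let $\varepsilon_n^*\ge\varepsilon_n$ be the supremum of $\varepsilon$ over all states with $\nu\le n$, on the arc or not. Put

$$\Gamma(m)=\frac{3\sqrt{1-m}-2\,\mathrm{artanh}\sqrt{1-m}}{\sqrt2},\qquad \gamma=\Gamma(2/3)=0.2935\ldots$$

**Theorem 2.** *Each arc constructed in Theorem 1 satisfies*

$$\varepsilon_n>\gamma\sqrt{\mu-\Omega/2}.\tag{2}$$

*For fixed $n$, both $\varepsilon_n/\sqrt\mu$ and $\varepsilon_n^*/\sqrt\mu$ tend to $\gamma$ as $\mu\to\infty$, uniformly in $\Omega$. Along any sequence of states with $\nu\le n$, $\mu\to\infty$ and $\varepsilon/\sqrt\mu\to\alpha$, the relative density converges in $L^1_{\rm loc}$ to the solution $m\in[2/3,1]$ of*

$$\Gamma(m(x))=\alpha e^{-x^2/2}.\tag{3}$$

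Below we work on $x\ge0$ and write $\rho=|u|^2$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

### A. Ground state

For $\mu>\Omega/2$, the positive solution $\psi$ exists and is unique. It is even, decreases for $x>0$, decays faster than any exponential, and satisfies $\psi^2\le\mu$ (see, e.g., Ref. [12]). Set $q=-\psi'/\psi$ and $b=\psi^6$.

With $\phi=e^{-\Omega x^2/2}$, the Wronskian $\phi\psi'-\psi\phi'$ vanishes at $0$ and at $\infty$. Its derivative, $2\phi\psi(\psi^2-\mu+\Omega/2)$, can change sign only from plus to minus. Hence

$$0\le q\le\Omega x,\qquad \psi(0)^2\ge\mu-\Omega/2.\tag{4}$$

It follows that

$$\int_x^\infty W(y)\frac{\psi(x)^4}{\psi(y)^4}\,dy\le\frac{\varepsilon g(x)}{1-4\Omega}.\tag{5}$$

Let $L=\sqrt\mu/\Omega$ and $\delta=\Omega/\mu$. For sufficiently small $\delta$ we also have

$$\psi^2\ge\mu/3\ \text{ on }[0,L],\qquad c\,\Omega^2x/\mu\le q\le C\,\Omega^2x/\mu\ \text{ on }[0,L/2].\tag{6}$$

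Indeed, comparison with a cosine subsolution on $[x-L/10,x+L/10]$ gives $\psi(x)^2\ge\mu-V(x+L/10)-124\delta^2\mu$. This proves the first bound. It also shows that $P=2(3\psi^2+V-\mu)$ lies in $[\mu,5\mu]$ on $[0,L]$.

The function $p=-\psi'$ solves $-p''+Pp=2\Omega^2x\psi$, with $p(0)=0$ and $0\le p(L)\le\mu$. With $S=\sinh(\sqrt\mu x)/\sinh(\sqrt\mu L)$, the maximum principle gives

$$\frac{\Omega^2}{5\sqrt\mu}(x-LS)\le p\le\frac{2\Omega^2x}{\sqrt\mu}+\mu S.$$

Since $S\le(2x/L)e^{-1/(2\delta)}$ on $[0,L/2]$, the second bound follows.

### B. Shooting from the tail

Write $u=\psi v$, so that $m=|v|^2$, and introduce $z=\int_0^x\psi^{-2}dy$. Primes will still denote $x$-derivatives. Equation (1) becomes

$$v_{zz}=2b(m-1)v+2iW\psi^4v.$$

Its solutions with a limit $A$ at infinity satisfy

$$v(x)=A+2\int_x^\infty G(x,y)\,[\psi^2(m-1)+iW]\,v\,dy,\tag{7}$$

where $0\le G(x,y)=\psi(y)^2\int_x^y\psi^{-2}\le y-x$. Every decaying $u$ has this form, because for given $\rho$ the decaying solutions of the linear equation (1) form a one-dimensional space. We fix the phase by taking $A>0$.

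To prevent blow-up, we modify the factor $m-1$ for $m>2$ so that it is smooth, positive and eventually constant. The proof of Lemma 1 applies to both equations and shows that this changes no state. Picard iteration now solves Eq. (7) on $[0,\infty)$. The solution depends continuously on $(A,\varepsilon)$, uniformly in $x$ and locally in $C^2$. The dependence is real-analytic where $\sup m<2$.

Define

$$F(A,\varepsilon)=m'(0)=2\,\mathrm{Re}\,[v^*v'](0).$$

The states are exactly the zeros of $F$. At such a zero, a phase rotation makes $u(0)$ real and $u'(0)$ imaginary, and $u$ extends PT-symmetrically.

The current toward the lossy side is

$$K=-\mathrm{Im}(v^*v_z)=2\int_x^\infty W\psi^2m\,dy.\tag{8}$$

It is positive when $\varepsilon>0$, so $v$ then has no zeros. When $\varepsilon=0$, $v$ is real and its zeros are simple, so $m''>0$ at each of them.

With $\eta=\sqrt m$ we have $|v_z|^2=\eta_z^2+K^2/m$ and

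$$\eta_{zz}=\frac b{\eta^3}\,[J^2-k(m)^2],\qquad J=\frac K{\psi^3},\qquad k(m)=m\sqrt{2(1-m)}.\tag{9}$$

The function $k$ increases on $[0,2/3]$ and decreases on $[2/3,1]$.

Let $\Phi(m)=m-m^2/2$. The energy $H=\frac12|v_z|^2+b\Phi(m)$ obeys

$$H'=b'\Phi(m)-2WK\psi^2,\qquad m_{zz}=4H-8bm+6bm^2.\tag{10}$$

For a constant level $s\in(0,1]$, put $H_s=H-K^2/(2s)-b\Phi(s)$. Then $H_s=\eta_z^2/2$ wherever $m=s$, and

$$H_s'=(s-m)\Big[6qb\Big(1-\frac{m+s}2\Big)-\frac{2WK\psi^2}s\Big].\tag{11}$$

### C. Bounds on the density and the gain

Call $(A,\varepsilon)$ *admissible* if $F\ge0$, or if $\varepsilon=0$ and $A\le1$. The pair $(1,0)$ gives $m\equiv1$. Lemmas 1 and 2 concern all other admissible pairs.

**Lemma 1.** *We have $m<1$ and $A<1$. For large $x$ we have $m'>0$, locally uniformly in $(A,\varepsilon)$. Moreover,*

$$\varepsilon\le9\max(1,8\mu^{3/2}).\tag{12}$$

*In particular, no state exists above this value.*

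*Proof.* Where $m>1$, $\eta$ is strictly convex in $z$. Since $\eta_z\to0$ at infinity, $m'<0$ at every such point. A single such point would therefore force $F<0$. Thus $F\ge0$ implies $m\le1$ and $A\le1$.

If $\varepsilon=0$ and $A<1$, Eq. (11) gives $H_1=-\int_x^\infty3qb(1-m)^2<0$. So $m$ never equals $1$.

If $\varepsilon>0$, then $\eta_{zz}>0$ wherever $m=1$, so again $m<1$. Suppose that $A=1$. Then $w=1-\eta$ obeys $w_{zz}\le4bw$, whence $w(x)\le4\int_x^\infty(y-x)\psi^2w\,dy$. Gronwall's inequality gives $w\equiv0$, a contradiction.

By Eqs. (4) and (8), $J\to0$ at infinity, while $k(m)\to k(A^2)>0$. Hence $\eta_{zz}<0$, and so $\eta_z>0$, for large $x$.

For Eq. (12), let $\varepsilon>0$ and put $\ell=\min(1,1/(2\sqrt\mu))$, $h=\cos(2\sqrt\mu x)$ and $f=\rho/h$. Equation (1) gives $\rho''+4\mu\rho\ge2K^2/\rho$. On $[0,\ell]$, where $h>1/2$, this reads $(h^2f')'\ge2K^2/f$.

Since $f'(0)\ge0$, $f$ increases, while $K$ decreases. Two integrations up to $x_1=\ell/2$ give $K(x_1)\le f(x_1)/x_1$. On the other hand,

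$$K(x_1)\ge f(x_1)\int_{\ell/2}^\ell W\,dx\ge\tfrac38e^{-1/2}\varepsilon\ell^2f(x_1).$$

Thus $\varepsilon\le9\ell^{-3}$. ∎

Because $m$ is analytic in $x$, it has finitely many critical points. Equation (8) also gives

$$K\le2\varepsilon g\psi^2,\qquad J'=xJ\Big[\frac{3q}x-\frac{2\varepsilon g\psi^2m}K\Big]\quad(\varepsilon>0).\tag{13}$$

The bracket is negative whenever

$$3\Omega K<2\varepsilon g\psi^2m.\tag{14}$$

For $\varepsilon>0$, condition (14) holds wherever $m>3\Omega$, and in particular wherever $m\ge2/3$.

### D. Counting density minima

**Lemma 2.** *Let $m'(x_0)=0$.*

*(a) If $m''(x_0)\le0$ and condition (14) holds at $x_0\ge0$, then $m$ strictly decreases just to the right of $x_0$.*

*(b) If $x_0>0$ and $m(x_0)\ge2/3$, then $m''(x_0)<0$.*

*Proof.* (a) Only the case $m''(x_0)=0$ needs an argument. Then $J=k(m)$ at $x_0$, and $m-m(x_0)=O((x-x_0)^3)$. By Eq. (13), $J$ drops by at least a positive multiple of $(x-x_0)^2$. Hence $\eta_{zz}<0$ just to the right of $x_0$.

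(b) For $\varepsilon=0$ this follows directly from Eq. (9). Let $\varepsilon>0$, and suppose that $J\ge k(m)$ at $x_0$. Since $J'(x_0)<0$, just to the left of $x_0$ we have $J>k(m)$ and $m'<0$. As $x$ decreases further, $m$ grows, $k(m)$ falls and $J$ grows. Both inequalities therefore persist, and $F<0$, a contradiction. ∎

Thus every minimum in $x>0$ lies below $2/3$. Since $m$ eventually increases, it is nondecreasing on any half-line on which $m\ge2/3$.

Call $x_0\ge0$ a *low maximum* if $m'=0$, $m''\le0$ and $m\le2/3$ there. Degenerate critical points are included in this definition. Such points are the only obstruction to the conservation of $\nu$.

**Lemma 3.** *On the set $\{F\ge0\}$, the count $\nu$ is constant near any pair that has no low maximum.*

*Proof.* Near $(1,0)$ we have $m>2/3$ everywhere, so $\nu=0$.

Near any other pair, Lemmas 1 and 2(b) confine the minima to a small neighborhood of the unperturbed set $\{m\le2/3\}$, within a fixed bounded interval. Every critical point in that set has $m''>0$. Those with $x>0$ persist uniquely. If $x=0$ is one of them, the conditions $m''>0$ and $F\ge0$ prevent a minimum at small $x>0$. ∎

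## III. Nonlinear PT phase transitions

For each $n$ we construct a compact, relatively open subset $\mathcal C_n$ of $\{F\ge0\}$ on which $\nu=n$. A branch of states cannot leave such a set.

### A. Ground state and single dark soliton

Let $\mathcal C_0=\{F\ge0,\ \nu=0\}$. These are the pairs for which $m$ is nondecreasing.

**Lemma 4.** *No pair in $\mathcal C_0$ has a low maximum.*

*Proof.* Suppose that $x_0$ is one, and mark values at $x_0$ with the subscript $0$. Monotonicity forces $m''(x_0)=0$. Hence $K_0^2=2b_0m_0^2(1-m_0)>0$, and $\varepsilon>0$.

Take $y>x_0$ and put $s=m(y)$. Integrating Eq. (10), with $-2WK\psi^2=KK'/m$ and $m_0\le m\le s$, gives

$$b(y)[\Phi(s)-\Phi(m_0)]\le\frac{K_0^2}2\Big(\frac1{m_0}-\frac1s\Big).$$

Since $\Phi(s)-\Phi(m_0)\ge(s-m_0)(1-m_0)/2$, we obtain $m(y)\le2m_0b_0/b(y)$. The inequality is strict near $x_0$. Equations (5) and (8) then yield

$$K_0<\frac{4\varepsilon g_0\psi_0^2m_0}{1-4\Omega}.$$

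For $\Omega\le1/10$ this implies condition (14), and Lemma 2(a) contradicts monotonicity. ∎

We must also prevent the branch from shrinking to $u=0$.

**Lemma 5.** *For an admissible pair, let $m$ be monotone on an interval in $[L/2,L]$ of length at least $10/\sqrt\mu$. Then $m>1/4$ somewhere in that interval.*

*Proof.* Take $x$ in the interval, at distance at least $1/\sqrt\mu$ from its ends. On one of the two adjacent intervals of length $1/\sqrt\mu$ we have $0\le m\le m(x)$. Let $\hat x$ be its right end.

The $z$-length of this adjacent interval is at least $\mu^{-3/2}$, and on it $m_{zz}\ge4H(\hat x)-8\mu^3m(x)$. Monotonicity then gives $H(\hat x)\le\frac52\mu^3m(x)$. Since $H$ decreases and $H\ge bm/2$,

$$m(y)\le5\mu^3m(x)/b(y)\qquad\text{for all }y\ge x.$$

By Eqs. (4), (5) and (8), the flow speed $U=K/\rho$ therefore obeys $U(x)\le18\,\varepsilon e^{-x^2/5}$.

Our assumptions give $L^2\ge200$, $\mu\le L^2/100$ and $\mu^{-1/2}\le L/20$. With Eq. (12),

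$$U/\sqrt\mu\le13L^2e^{-L^2/20}<1/8.$$

Now $r=|u|>0$ solves $r''+[2(\mu-V-\rho)-U^2]r=0$. If $m\le1/4$ throughout, the bracket exceeds $\mu/3$ on an interval of length $8/\sqrt\mu>\pi\sqrt{3/\mu}$. Sturm's comparison theorem then produces a zero of $r$, a contradiction. ∎

Since $L/2\ge10/\sqrt\mu$, Lemma 5 gives $A>1/2$ on $\mathcal C_0$. Monotonicity is preserved in limits, so Lemma 1 shows that $\mathcal C_0$ is compact. It is relatively open by Lemmas 3 and 4.

### B. Multiple dark solitons

For $n\ge1$, the hypothesis of Theorem 1 implies $\delta\le c_*$, so we may take $\delta$ small. By Eq. (6), there is an absolute constant $c_0\in(0,1/4]$ such that $X=c_0L$ satisfies

$$b(X)\ge\tfrac{249}{250}\,b(0).$$

**Lemma 6.** *An admissible pair with $m\ge3/4$ on $[X,\infty)$ has no low maximum.*

*Proof.* Suppose that $x_0<X$ is one. There $J\le k(m)$, so

$$H_{2/3}(x_0)=b\int_{m(x_0)}^{2/3}\frac{J^2-k(t)^2}{2t^2}\,dt\le0.$$

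Let $x_1$ be the first point of $[x_0,X]$ at which $J^2\le4/15$. If there is none, let $x_1=X$. On $[x_0,x_1)$, Eqs. (4) and (13) give

$$3WK\psi^2\ge\tfrac32xJ^2b\ge4qb.$$

By Eq. (11), $H_{2/3}$ is nonincreasing there as long as $m\le2/3$. So $m$ can reach $2/3$ only with $m'=0$. It cannot cross that level, by Lemma 2(b), or by Lemma 2(a) at the origin. Hence $m(x_1)\le2/3$ and $H_{2/3}(x_1)\le0$. In particular, $x_1<X$.

A direct calculation gives

$$H_{3/4}=H_{2/3}+\frac b{12}\Big(J^2-\frac7{24}\Big),$$

so $H_{3/4}(x_1)\le-b(x_1)/480$. While $m\le3/4$, we have $H_{3/4}'\le|b'|/2$. The total increase up to $X$ is thus at most $b(x_1)/500$. Therefore $H_{3/4}$ stays negative, and $m$ cannot reach $3/4$ on $[x_1,X]$. This contradicts $m(X)\ge3/4$. ∎

The next lemma shows that a soliton can approach $X$ only if there are many other solitons.

**Lemma 7.** *If in addition $m(X)=3/4$, then $\nu\ge c/\delta-1$.*

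*Proof.* On $[X/2,2X]$, $b$ is comparable to $\mu^3$ and $q$ is comparable to $\delta\sqrt\mu$. Since $L^2\ge10/\delta$, Eq. (12) gives, for $x\ge X/2$ and small $\delta$,

$$K\le2\varepsilon g\psi^2\le CL^2e^{-cL^2}\mu^{3/2}\le\delta\mu^{3/2}.$$

Consider $D=-H_1=\frac12[b(1-m)^2+K^2-|v_z|^2]$. From Eq. (11) and $|v_z|\ge K$,

$$\int_x^\infty3qb(1-m)^2dy-\delta^2\mu^3\le D\le\tfrac12b(1-m)^2.\tag{15}$$

The lower bound implies $|m'|\le C\sqrt\mu$ on $[X/2,2X]$. The upper bound gives $D(X)\le b(X)/32$. Together with $D'\ge-|b'|/2$, this yields $D\le b/25$ on $[X/2,X]$.

Split $[X/2,X]$ into the components of $\{m<1/4\}$ and of $\{m\ge1/4\}$. On a component of the first kind,

$$m_{zz}\ge2b(1-m)(1-3m)-4D\ge b/5,$$

so its length is at most $C/\sqrt\mu$.

Number the components of the second kind $j=1,\dots,N$, starting from the right. By Lemma 6, $m$ rises from $1/4$ to $2/3$ in each of them, except possibly the leftmost. Each rise occupies a length at least $c/\sqrt\mu$, and so contributes at least $c\delta\mu^3$ to the integral in Eq. (15). So does an interval of length $c/\sqrt\mu$ just to the right of $X$.

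On the $j$th component we therefore have $D\ge cj\delta\mu^3$. Equations (15) and (9) show that $w=1-\eta$ satisfies

$$c\sqrt{j\delta}\le w\le1,\qquad w_{zz}\ge c\mu^3w.$$

Comparison with a hyperbolic cosine centered at the minimum of $w$ bounds the length of this component by $C\mu^{-1/2}\ln[C/(j\delta)]$.

All the lengths add up to $X/2=c_0/(2\delta\sqrt\mu)$. Using $N!\ge(N/e)^N$, we find

$$c\le N\delta\,\ln\frac C{N\delta}.$$

Thus $N\delta$ is bounded below by a positive constant. Finally, $\nu\ge N-1$. ∎

Choose $c_*$ so small that the bound in Lemma 7 exceeds every $n$ with $1\le n\le c_*/\delta$. For these $n$ define

$$\mathcal C_n=\{F\ge0,\ \ \nu=n,\ \ m\ge3/4\text{ on }[X,\infty)\}.$$

Lemmas 1, 3 and 6 show that $\mathcal C_n$ is compact. On it, $\inf_{x\ge X}m=m(X)>3/4$ by Lemma 7. Hence it is also relatively open in $\{F\ge0\}$.

### C. Pairwise collisions

We now prove Theorem 1. The set $Z_n=\mathcal C_n\cap\{F=0\}$ is compact and relatively open in $\{F=0\}$.

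At $\varepsilon=0$, $\nu$ counts the zeros of $v$ in $x>0$. The points of $Z_n$ on this axis are therefore even states with $2n$ zeros and odd states with $2n+1$ zeros. By analyticity there are finitely many.

We claim that the local degrees of $F(\cdot,0)$ at the even states sum to $\pm1$. For $n=0$, the only even state is $A=1$. The function $F$ changes sign there: it is negative for $A>1$, and positive for $A$ slightly below $1$, where $v_{zz}<0$.

For $n\ge1$, the function $v^3-v$ increases for $v\ge\sqrt3/2$, so Eq. (7) preserves order in that range. The values $A\le1$ with $m\ge3/4$ on $[X,\infty)$ thus form an interval $[A_*,1]$, and $m(X)=3/4$ at $A_*$.

Let $\theta$ be the continuous polar angle of $(v,v_z)$, with $\theta(\infty)=0$. As $x$ decreases, $\theta$ crosses $\pi/2$ modulo $\pi$ only upward, once at each zero of $v$. The even states in $Z_n$ are exactly those with $\theta(0)=n\pi$, and near them $F$ has the sign of $\theta(0)-n\pi$. Now $\theta(0)=0$ at $A=1$, while $\theta(0)>n\pi$ at $A_*$ by Lemma 7. The claim follows.

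Suppose that no connected subset of $Z_n$ joined an even state to an odd one. By the separation lemma for compact metric spaces [13], $Z_n$ would split into two disjoint compact sets, one containing all the even states and the other all the odd ones. Take a bounded neighborhood of the first set whose closure contains no other zero of $F$. The degree of $F(\cdot,\varepsilon)$ on its slices is independent of $\varepsilon$. But this degree is $\pm1$ at $\varepsilon=0$ and zero for large $\varepsilon$, a contradiction.

Finally, $F$ is real-analytic near $Z_n$. Compact semianalytic sets can be triangulated [14], so the connection contains a simple arc. Take the part of it between its last even state and the next odd state. The interior of this part lies in $\varepsilon>0$, which proves Theorem 1. ∎

## IV. The critical point

### A. Lower bound

At the even end of the arc $m(0)>2/3$, since there is no low maximum. At the odd end $m(0)=0$. Some state on the arc therefore has $m(0)=2/3$. For this state the origin is not a low maximum, so $m''(0)>0$ and $J(0)>k(2/3)$.

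Define

$$I(m)=\int_m^1\frac{k(t)}{t^2}\,dt,\qquad T=\frac{\eta_z^2}{2b},\qquad \Lambda=\psi\Big[\frac Jm-I(m)+\frac T{k(m)}\Big].$$

Since $k(m)/m-I(m)=2\Gamma(m)$, we have $\Lambda(0)>2\gamma\psi(0)$. We will show that $\Lambda(0)\le2\varepsilon$.

Divide $[0,\infty)$ into finitely many intervals, according to whether $m$ equals its running maximum $\max_{[0,x]}m$ or lies below it.

On an interval of the first kind, $m\ge2/3$ and $m'\ge0$. Equations (8) and (9) give

$$J'=-\frac{2Wm}\psi+3qJ,\qquad T'=\frac{J^2-k^2}{2m^2}\,m'+6qT.$$

Because $dk/dm\le0$ there,

$$\Lambda'=-2W+q\psi\Big[\frac{2J}m+I+\frac{5T}k\Big]+\psi m'\Big[\frac{(J-k)^2}{2km^2}-\frac T{k^2}\frac{dk}{dm}\Big]\ge-2W.$$

On an interval $(x_1,x_2)$ of the second kind, $T(x_1)=0$ and $m\le M=m(x_1)=m(x_2)$. Since $\psi$ decreases,

$$\Lambda(x_1)-\Lambda(x_2)\le\frac{K(x_1)-K(x_2)}{M\psi(x_1)^2}\le2\int_{x_1}^{x_2}W\,dx.$$

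If $x_2=\infty$, the same estimate holds with $\Lambda(x_2)$ and $K(x_2)$ replaced by $0$.

If instead the last interval is of the first kind, then $\Lambda\to0$ at infinity. Indeed, $\psi J\le2\varepsilon g$, and Eqs. (4) and (7) give $\psi T\le C\psi^{-1}\big(\varepsilon g+\int_x^\infty\psi^2\big)^2\to0$.

Summing over the intervals, $\Lambda(0)\le2\int_0^\infty W\,dx=2\varepsilon$. Hence $\varepsilon_n>\gamma\psi(0)$, and Eq. (4) gives Eq. (2).

### B. Thomas-Fermi limit

Consider any sequence of states with $\nu\le n$ and $\mu\to\infty$. By Eqs. (4) and (6), $\psi^2/\mu\to1$ locally uniformly.

We first bound the energy. The function $m$ has at most $2n+2$ monotone pieces. For large $\mu$, one of them meets $[L/2,L]$ in an interval to which Lemma 5 applies. Since $H$ decreases, $H\ge b(L)\Phi(1/4)\ge c\mu^3$ on $[0,L/2]$.

On $[0,x]$ we also have $m_{zz}\ge4H(x)-8\mu^3$, with $m_z(0)=0$ and $0\le m\le1$. Two integrations give $H(x)\le\frac52\mu^3$ for $x\ge\mu^{-1/2}$.

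By Helly's selection theorem, $m$ and $H/\mu^3$ converge pointwise on $(0,\infty)$ along a subsequence. Call the limits $\bar m$ and $E\ge c$. The term $m_{zz}/(\mu^2\psi^2)=\mu^{-2}(\psi^2m')'$ tends to zero as a distribution. Equation (10) therefore yields

$$2E=4\bar m-3\bar m^2\quad\text{a.e.}\tag{16}$$

In particular, $\bar m\ge c$ almost everywhere.

Next, $K(1)^2\le2H(1)\le5\mu^3$, while $K(1)\ge c\,\varepsilon\mu\int_1^2m\,dx$. Hence $\varepsilon/\sqrt\mu$ is bounded, and we may assume that it tends to some $\alpha$. Then

$$\frac K{\mu^{3/2}}\to\bar J=2\alpha\int_x^\infty yg\,\bar m\,dy.\tag{17}$$

By Eq. (10), $H'/\mu^3$ is locally bounded, so $E$ is continuous.

On compact subsets of $(0,\infty)$ we have $|m_z|\le C\mu^{3/2}$ and $\int|m_z|\,dx\le(2n+2)\mu$. Thus $\mu^{-3}\int m_z^2\,dx\to0$. The identity $m_z^2/4=2m[H-b\Phi(m)]-K^2$ then gives

$$\bar J^2=2\bar m\,[E-\Phi(\bar m)]\quad\text{a.e.}\tag{18}$$

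Equations (16) and (18) say that $\bar m$ is a double root of the cubic $t^3-2t^2+2Et-\bar J^2$. A cubic has at most one double root. So the map $t\mapsto(2t-\frac32t^2,\,k(t))$ is injective on $[0,1]$ and has a continuous inverse. After a change on a null set, $\bar m$ is therefore continuous, and $\bar J=k(\bar m)$.

If $\alpha=0$, this gives $\bar m=1$. If $\alpha>0$, then $\bar J$ strictly decreases and cannot exceed $k(2/3)$, so $\bar m\ne2/3$ for $x>0$. As $x\to\infty$ we have $\bar J\to0$ and $\bar m\ge c$, so $\bar m\to1$. Hence $\bar m>2/3$ for all $x>0$.

Since $d\Gamma/dm=(dk/dm)/(2m)$, Eq. (17) integrates to $\Gamma(\bar m)=\alpha g$, which is Eq. (3). Letting $x\to0$ gives $\alpha\le\gamma$. The sequence was arbitrary, so $\limsup\varepsilon_n^*/\sqrt\mu\le\gamma$, uniformly in $\Omega$. Together with Eq. (2), this proves Theorem 2. ∎

In this limit the squared flow speed is $2\mu(1-\bar m)$ and the squared sound speed is $\mu\bar m$. They coincide at $\bar m=2/3$, so the transition occurs when the flow at the trap center becomes sonic.

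For small $\alpha$, Eq. (3) reduces to the density dip $2\varepsilon^2e^{-x^2}$ derived in Ref. [3]. For $\mu=3$ and $\Omega=0.1$, Eq. (2) gives $\varepsilon_0>0.504$, consistent with the value $0.62$ computed there.

## V. Conclusions

We have proved that the stationary states of the trapped PT-symmetric defocusing medium merge in the pairs observed in Refs. [3,4]. Along each branch, the number of off-center minima of $|u|/\psi$ is conserved, while the central density passes from a value comparable to that of the ground state down to zero. The branch thus gains exactly one soliton. For large $\mu$, the critical strength of each fixed pair is $(\gamma+o(1))\sqrt\mu$, and no PT-symmetric state with that number of minima survives beyond it.

Several questions remain open. We have not shown that each arc has a single nondegenerate turning point, or that $\varepsilon_n$ increases with $n$, as the computations indicate. The constant $c_*$ has not been evaluated, so at $\mu=3$, $\Omega=0.1$ our proof covers only the first collision. Dynamical stability and the two-dimensional vortex problem are not addressed here.

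## References

1. C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).
2. V. V. Konotop, J. Yang, and D. A. Zezyulin, Rev. Mod. Phys. **88**, 035002 (2016).
3. V. Achilleos, P. G. Kevrekidis, D. J. Frantzeskakis, and R. Carretero-González, Phys. Rev. A **86**, 013808 (2012); arXiv:1202.1310.
4. V. Achilleos, P. G. Kevrekidis, D. J. Frantzeskakis, and R. Carretero-González, arXiv:1208.2445.
5. H. Cartarius and G. Wunner, Phys. Rev. A **86**, 013612 (2012).
6. T. Dohnal and P. Siegl, J. Math. Phys. **57**, 093502 (2016).
7. C. Gallo and D. Pelinovsky, Stud. Appl. Math. **133**, 398 (2014); arXiv:1405.7072.
8. V. Hakim, Phys. Rev. E **55**, 2835 (1997).
9. M. Mariş, Proc. R. Soc. Edinburgh A **133**, 409 (2003); see also *Critical velocities for the 1D Gross-Pitaevskii equation with a traveling measure potential*, arXiv:2612.21901.
10. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
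11. P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).
12. R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006); C. Gallo and D. Pelinovsky, Asymptot. Anal. **73**, 53 (2011).
13. G. T. Whyburn, *Topological Analysis* (Princeton University Press, 1958).
14. S. Łojasiewicz, Ann. Scuola Norm. Sup. Pisa **18**, 449 (1964).
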